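\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\kmed}{\textsc{$k$-Median}}
\newcommand{\kmedout}{\textsc{$k$-MedianOut}}

\title{Clustering with Outliers by Farthest-First Traversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \kmed{} with outliers, one discards $m$ of the given points and serves the others by $k$ centers at minimum total distance. Agrawal, Inamdar, Saurabh and Xue proved that a $\beta$-approximation for \kmed{} yields a $(\beta+\epsilon)$-approximation for this problem, with a factor of $\left(\frac{k+m}{\epsilon}\right)^{O(m)} n^{O(1)}$ in the running time. We give a short proof from first principles: split the points into $k+O(m/\epsilon)$ groups by farthest-first traversal, guess the number of outliers in each group, and discard that many arbitrary points from it. The analysis consists of the triangle inequality and counting. The reduction is deterministic, needs no auxiliary $(k+m)$-\textsc{Median} algorithm, and creates only $(O(k/m+1/\epsilon))^m$ outlier-free instances. It also applies to $k$-\textsc{Means}, and under matroid and color constraints.
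\end{abstract}

\section{Introduction}

Center-based clustering summarizes a data set by a few representatives. In \kmed{}, we choose $k$ centers to minimize the sum of the distances from the data points to their nearest centers, and in $k$-\textsc{Means} the distances are squared. A few corrupted points can dominate either sum. The problem \kmedout{}, introduced by Charikar, Khuller, Mount and Narasimhan~\cite{CKMN}, therefore allows $m$ points, the \emph{outliers}, to be discarded at no cost.

Trying every set of outliers reduces \kmedout{} to $n^{O(m)}$ instances of \kmed{}. Agrawal, Inamdar, Saurabh and Xue~\cite{AISX} showed that, if the approximation ratio may grow by $\epsilon$, then the reduction can be made fixed-parameter tractable (FPT) in $k$, $m$ and $1/\epsilon$. This gives the ratio $1+\frac2e+\epsilon$ in FPT time, which is optimal under Gap-ETH even for $m=0$~\cite{CGKLL}.

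\paragraph{Our Results.}
We give a simpler proof of the main theorem of~\cite{AISX}. The statement we obtain (Theorem~\ref{thm:main}) is slightly stronger in three respects.
\begin{itemize}
\item The reduction is deterministic.
\item It drops the hypothesis that $(k+m)$-\textsc{Median} has a polynomial-time constant-factor approximation. No such algorithm is called.
\item It creates $(O(k/m+1/\epsilon))^m$ instances, which matches the bound of the recent sampling-based reduction of Zhang et al.~\cite{ZPLHLF}.
\end{itemize}
Every instance is obtained by deleting $m$ points from the input, so algorithms for special metrics can serve as the black box. Section~\ref{sec:ext} derives the reductions for the other problems treated in~\cite{AISX}.

\paragraph{Our Techniques.}
Exchanging an outlier with a served point at distance $D$ from it changes the cost by at most $D$. Suppose that the points are split into groups of diameter $O(\epsilon\,\OPT/m)$. Then only the \emph{number} of outliers in each group matters, up to an error of $O(\epsilon\,\OPT)$.

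Such groups are easy to find. Run farthest-first traversal for $k+m+t$ steps, and let $r$ be the radius within which the selected points cover the input. These points are pairwise at distance at least $r$. An optimal solution can discard $m$ of them and serve $k$ of them cheaply, but it pays at least $r/2$ for each of the other $t$. Hence $r\le 2\,\OPT/t$, and we take $t=\Theta(m/\epsilon)$. The radius $r$ covers \emph{all} points, including the outliers, so distant outliers need no separate treatment.

\paragraph{Related Work.}
Polynomial-time constant-factor approximations for \kmedout{} were given by Chen~\cite{Chen08} and by Krishnaswamy, Li and Sandeep~\cite{KLS}. For Euclidean $k$-\textsc{Means}, an FPT reduction to the outlier-free problem is due to Bhattacharya, Goyal, Jaiswal and Kumar~\cite{BGJK}.

The proof in~\cite{AISX} starts from an approximate $(k+m)$-\textsc{Median} solution, cuts its clusters into rings, and samples a weighted coreset from the rings, following~\cite{Chen09}. It needs a concentration bound that survives the removal of outliers, and a union bound over all sets of centers. Jaiswal and Kumar~\cite{JK} avoid coresets and also handle constrained clustering. They too start from an approximate $(k+m)$-\textsc{Median} solution. They catch the outliers far from its centers by distance-based sampling, guess how many outliers lie near each center, and find substitutes for those by minimum-cost $b$-matching. Zhang et al.~\cite{ZPLHLF} use sampling to bring the number of instances down to $(k/m+1/\epsilon)^{O(m)}$.

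The closest earlier proof is that of Jaiswal and Kumar, and the idea of guessing counts and discarding nearby substitutes appears there. Partitions into parts of diameter $O(\epsilon\,\OPT/m)$, together with exchanges inside the parts, are used by Jiang and Lou~\cite{JL} to build coresets for clustering with outliers. Their decomposition starts from an approximate clustering. Farthest-first traversal and its packing argument are due to Gonzalez~\cite{Gon}, and Ceccarello, Pietracaprina and Pucci~\cite{CPP} run the traversal beyond $k+m$ steps for $k$-\textsc{Center} with outliers. Our contribution is the observation that this traversal alone gives a partition fine enough for the \kmed{} reduction. This removes the initial approximate solution, the sampling, the distinction between near and far outliers, and the matching computation.

\section{Preliminaries}

\paragraph{Basic notions.}
All points lie in a metric space with distance $d$. For a nonempty set $C$, write $d(x,C)=\min_{c\in C}d(x,c)$. The triangle inequality gives $|d(x,C)-d(y,C)|\le d(x,y)$. The \emph{diameter} of a set is the largest distance between two of its points.

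\paragraph{The $k$-median problem.}
An instance $(X,F,k)$ consists of finite sets $X$ of \emph{clients} and $F$ of \emph{facilities}, and an integer $k\ge1$. Its size is $n=|X\cup F|$. We seek a nonempty set $C\subseteq F$ of at most $k$ \emph{centers} that minimizes
\[
\cost(X,C)=\sum_{x\in X}d(x,C).
\]
A running time $T(n,k)$ refers to instances of size at most $n$.

\paragraph{$k$-median with outliers.}
An instance $(X,F,k,m)$ of \kmedout{} also specifies an integer $m$. A \emph{solution} is a pair $(Y,C)$, where $Y\subseteq X$ has at most $m$ clients and $C$ is as above. Its cost is $\cost(X\setminus Y,C)$, and $\OPT$ is the least cost of a solution. We assume $1\le m<|X|$, since $m=0$ is \kmed{} itself and $m\ge|X|$ is trivial. Discarding more clients never increases the cost, so some optimal solution has exactly $m$ outliers. Throughout, $0<\epsilon\le1$.

\section{$k$-Median with Outliers}\label{sec:main}

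\begin{theorem}\label{thm:main}
Let $\beta\ge 1$ be a constant, and let $\mathcal A$ be a $\beta$-approximation algorithm for \kmed{} with running time $T(n,k)$. Then \kmedout{} has a $(\beta+\epsilon)$-approximation algorithm with running time $q\cdot T(n,k)\cdot n^{O(1)}$, where
\[
q=\left(O\!\left(\frac km+\frac1\epsilon\right)\right)^{m}\le\left(\frac{k+m}{\epsilon}\right)^{O(m)}.
\]
The algorithm calls $\mathcal A$ at most $q$ times and is otherwise deterministic.
\end{theorem}

Cohen-Addad, Gupta, Kumar, Lee and Li~\cite{CGKLL} give a randomized $(1+\frac2e+\epsilon)$-approximation for \kmed{} with running time $(k/\epsilon)^{O(k)}n^{O(1)}$. Taking it as $\mathcal A$ and halving $\epsilon$ gives the following.

\begin{corollary}
\kmedout{} has a randomized $(1+\frac2e+\epsilon)$-approximation algorithm with running time $(O(k/m+1/\epsilon))^m\cdot(k/\epsilon)^{O(k)}\cdot n^{O(1)}$.
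\end{corollary}

To prove Theorem~\ref{thm:main}, fix an instance $(X,F,k,m)$ and an optimal solution $(Y^*,C^*)$ with $|Y^*|=m$. We first construct the groups.

\begin{lemma}\label{lem:groups}
Given an integer $t\ge1$, we can partition $X$ in polynomial time into at most $N=k+m+t$ groups whose largest diameter $D$ has the following property. Either $D=0$, or at least $t$ clients of $X\setminus Y^*$ are at distance at least $D/4$ from $C^*$. In particular, $D\le4\,\OPT/t$.
\end{lemma}

\begin{proof}
If $|X|\le N$, use singletons. Otherwise, select any client $p_1$, and for $j=2,\dots,N$ select a new client $p_j$ farthest from $\{p_1,\dots,p_{j-1}\}$. Let $P=\{p_1,\dots,p_N\}$ and $r=\max_{x\in X}d(x,P)$. Group the clients by their nearest point of $P$, breaking ties arbitrarily. Then $D\le2r$.

For $i<j$, the choice of $p_j$ gives
\[
d(p_i,p_j)\ \ge\ \max_{x\in X}d(x,\{p_1,\dots,p_{j-1}\})\ \ge\ r.
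\]
Hence each center of $C^*$ is at distance less than $r/2$ from at most one point of $P$. This accounts for at most $k$ points of $P$, and at most $m$ others lie in $Y^*$. The remaining points, of which there are at least $t$, lie in $X\setminus Y^*$ and are at distance at least $r/2\ge D/4$ from $C^*$.
\end{proof}

Next, we show that it hardly matters which clients of a group are discarded.

\begin{lemma}\label{lem:swap}
If $Y\subseteq X$ has as many clients as $Y^*$ in every group, then
\[
\cost(X\setminus Y,C^*)\le\OPT+mD.
\]
\end{lemma}

\begin{proof}
Each group contains equally many clients of $Y\setminus Y^*$ and of $Y^*\setminus Y$, so we can pair them up inside the group. The set $X\setminus Y$ is obtained from $X\setminus Y^*$ by replacing each client of $Y\setminus Y^*$ with its partner. There are at most $m$ replacements, and each changes one distance to $C^*$ by at most $D$.
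\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:groups} with $t=\lceil4\beta m/\epsilon\rceil$, and let $X_1,\dots,X_g$ be the groups. For every choice of integers $0\le m_i\le|X_i|$ with $m_1+\dots+m_g=m$, form a set $Y$ by taking any $m_i$ clients from each $X_i$, and run $\mathcal A$ on $(X\setminus Y,F,k)$ to get centers $C$. Return the cheapest of the solutions $(Y,C)$.

One of the choices is $m_i=|Y^*\cap X_i|$ for all $i$. For this choice, the guarantee of $\mathcal A$ and the two lemmas give
\[
\cost(X\setminus Y,C)\le\beta\cdot\cost(X\setminus Y,C^*)\le\beta\,(\OPT+mD)\le\beta\left(1+\frac{4m}{t}\right)\OPT\le(\beta+\epsilon)\,\OPT.
\]
If $\mathcal A$ is randomized, only this one call has to succeed.

Each choice is a multiset of $m$ groups, and there are at most $N=k+m+t$ groups. The number of such multisets is at most
\[
\binom{N+m-1}{m}\le\left(\frac{e(N+m)}{m}\right)^m\le\left(e\left(\frac km+3+\frac{4\beta}{\epsilon}\right)\right)^m.
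\]
Listing and processing them takes polynomial time and at most one call to $\mathcal A$ for each.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{$k$-Means with Outliers}

Fix a real $z\ge1$. In $(k,z)$-\textsc{Clustering} the objective is $\cost_z(X,C)=\sum_{x\in X}d(x,C)^z$, and $z=2$ gives $k$-\textsc{Means}. The next statement recovers the generalization in the appendix of~\cite{AISX}.

\begin{theorem}
For every fixed $z\ge1$, Theorem~\ref{thm:main} holds for $(k,z)$-\textsc{Clustering}, with
\[
q=\left(O\!\left(\frac km+\frac1{\epsilon^{z}}\right)\right)^m\le\left(\frac{k+m}{\epsilon}\right)^{O(m)}.
\]
\end{theorem}

\begin{proof}
Run the same algorithm with $t=\lceil m(8\beta z/\epsilon)^z\rceil$. The choices are counted as before. Let $(Y^*,C^*)$ and $\OPT$ now refer to $\cost_z$. The proof of the property in Lemma~\ref{lem:groups} uses only $|Y^*|\le m$ and $|C^*|\le k$, so $t(D/4)^z\le\OPT$.

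Let $Y$ be the set formed for the choice $m_i=|Y^*\cap X_i|$. By the pairing in Lemma~\ref{lem:swap}, the vectors of distances to $C^*$ from $X\setminus Y$ and from $X\setminus Y^*$, suitably ordered, differ in at most $m$ coordinates, each by at most $D$. The triangle inequality for the $\ell_z$-norm gives
\[
\cost_z(X\setminus Y,C^*)^{1/z}\le\OPT^{1/z}+m^{1/z}D\le\left(1+\frac{\epsilon}{2\beta z}\right)\OPT^{1/z}.
\]
Thus $\cost_z(X\setminus Y,C^*)\le e^{\epsilon/(2\beta)}\,\OPT\le(1+\epsilon/\beta)\,\OPT$, and the call to $\mathcal A$ on $X\setminus Y$ yields a solution of cost at most $(\beta+\epsilon)\,\OPT$.
\end{proof}

\subsection{Matroid Median with Outliers}

Here the centers must be independent in a given matroid of rank $k$ on $F$. The sets $Y$ are constructed without looking at $F$, and the lemmas use nothing about the shape of $C^*$ except $|C^*|\le k$. Hence Theorem~\ref{thm:main} holds with the same proof when $\mathcal A$ is a $\beta$-approximation for \textsc{Matroid Median}, called with the given matroid. The same is true for any other restriction on which sets of at most $k$ centers may be opened.

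\subsection{Colorful $k$-Median}

Here the clients are partitioned into color classes, and at most $b_j$ clients of color $j$ may be discarded. We may assume that class $j$ has at least $b_j$ clients and that an optimal solution $(Y^*,C^*)$ discards exactly $b_j$ of them. Put $m=\sum_j b_j$, and construct the groups as in Section~\ref{sec:main}.

Now guess how many outliers \emph{of each color} lie in each group, with total $b_j$ for color $j$, and discard that many arbitrary clients of that color from the group. Every resulting set $Y$ respects the budgets, and there are at most $\prod_jN^{b_j}=N^m$ guesses. For the correct guess, $Y$ has as many clients as $Y^*$ in every group, so both lemmas apply. Therefore $N^m=\left(\frac{k+m}{\epsilon}\right)^{O(m)}$ calls to a $\beta$-approximation for ordinary \kmed{} give a $(\beta+\epsilon)$-approximation.

\subsection{Combining the Extensions}

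The exponent $z$ determines the value of $t$, the constraint on the centers affects only $\mathcal A$, and the colors affect only the guesses. The three modifications can therefore be made together, with $\left(\frac{k+m}{\epsilon}\right)^{O(m)}$ calls for fixed $z$.

\section{Concluding Remarks}

A single farthest-first traversal of the clients produces a short list of outlier sets, one of which is nearly optimal. The list depends neither on the facilities nor on an estimate of $\OPT$. Its length is still exponential in $m$, so our argument does not address the question, raised in~\cite{AISX}, of whether the outlier-free ratios can be matched in time FPT in $k$ and $\epsilon$ alone.

\end{document}
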